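\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent{\sl #1\/}:\enspace}{\hfill$\blacksquare$\vspace{12pt}}

\title{{\bf Lorenz dominant teacher transfers: \\ a proof by a single swap}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mishra, Sarkar, Sen, Sethuraman and Yadav (2025) study the reassignment of teachers from schools with too many teachers to schools with too few. Their main theorem says that some reassignment leaves a vector of deficits that Lorenz dominates the vector left by any other. We give a self-contained proof of about half a page. If some transfer beat the egalitarian one on the sum of the $k$ largest deficits, then relocating at most two teachers would give another such transfer that is closer to the egalitarian one. The proof uses no flows, augmenting paths, submodular functions, convex functions or rounding, and it quotes no earlier result.
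\end{abstract}

\section{Introduction}
\label{sec:intro}

A planner who distributes a scarce and indivisible resource usually has to choose between reducing the total shortfall and helping those who are worst off. \citet{MSSSY25} show that no such choice arises in a model of teacher redeployment motivated by India's Right to Education Act. Teachers move from surplus schools to deficit schools that they find acceptable, and each school has a limit on how many it may release or receive. Their Theorem 1 states that a {\sl Lorenz dominant} transfer exists: one transfer minimizes the sum of the $k$ largest remaining deficits for all $k$ at once.

Their proof passes from transfers to network flows, and then to a convex game by two lemmas of \citet{M74}. It finds a fractional optimum with the algorithm of \citet{DR89}, rounds it in a second network, and verifies dominance by a single-crossing argument.

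We prove the theorem directly from the definition of a transfer. Take an egalitarian transfer, that is, one that minimizes the largest deficit, then the second largest, and so on. Suppose a rival has a smaller sum of $k$ largest deficits. Then one of the rival's worst-off schools is missing a teacher whom the egalitarian transfer sends there. Send her there, and recall a colleague if her own school cannot spare both. Her arrival lowers the sum by one and the rest of the swap raises it by at most one. So the rival can always be brought closer to the egalitarian transfer while remaining a rival, which is absurd.

The closest earlier work is on integer points of base polyhedra. \citet{T95} proves that the integer points of a bounded integral generalized polymatroid include a Lorenz dominant one. Together with Megiddo's lemmas and the integrality of flows, this already implies the theorem. The simplest arguments of this kind that we know are two given by Frank and Murota.\footnote{We rely on the published statement of Tamir's result, and on the account of it and of \citet{A96} in \citet[Section 2.3]{FM18b}. We have not examined the proofs in those two papers.} The first \citep[Section 2.3]{FM18b}, which they describe as known to experts, takes a minimizer of the sum of squares. It then applies the theorem of \citet{G91} that local minima of separable convex functions on these sets are global, followed by the characterization of majorization by convex functions. The second \citep[Theorem 3.5]{FM18a} shows that a lexicographic optimum minimizes the sum of the $k$ largest components. It rests on their Theorem 3.3, by which a point that admits no equalizing unit step is a lexicographic optimum. Both arguments thus need a theorem that passes from local to global optimality. To reach teacher transfers, both also need a polyhedral description of the feasible deficit vectors.

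We share with the second argument its choice of candidate and the idea of moving an extremal counterexample by one unit. Choosing a solution as close as possible to a given one is also a familiar device from matroid theory. The simplification lies in the choice of step. Our step is not required to equalize anything. It only has to lower a deficit that is strictly above the $k$-th largest, for then {\sl it does not matter which school pays}. This makes the local-to-global theorem unnecessary. It also makes the polyhedral description unnecessary, since so weak a step can be carried out by hand.

Section \ref{sec:model} states the model and the theorem, and Section \ref{sec:proof} gives the proof. Section \ref{sec:ext} adapts it to both extensions of the model in \citet{MSSSY25} and to convex games. Section \ref{sec:lit} mentions further related work.

\section{The model}
\label{sec:model}

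The model is that of \citet{MSSSY25}. There are disjoint finite sets $S$ of surplus schools and $D$ of deficit schools, with $|D|=L$, and a finite set $T$ of teachers. School $s\in S$ has a surplus $\alpha_s$ and school $d\in D$ has a deficit $\beta_d$. These are non-negative integers. Teacher $t$ starts at a school $O(t)\in S$ and has a set $A(t)\subseteq D$ of acceptable schools.

A map $\sigma:T\to D\cup S$ is a {\bf transfer} if it meets three conditions.
\begin{enumerate}
\item {\bf Acceptability:} $\sigma(t)\in A(t)\cup\{O(t)\}$ for all $t\in T$.
\item {\bf Release limits:} $|\{t: O(t)=s,\ \sigma(t)\ne s\}|\le\alpha_s$ for all $s\in S$.
\item {\bf Intake limits:} $|\sigma^{-1}(d)|\le\beta_d$ for all $d\in D$.
\end{enumerate}
The set of transfers is finite. It is non-empty because it contains $O$.

\subsection{The planner's objectives}

A transfer $\sigma$ leaves school $d$ with the deficit $\beta^\sigma_d:=\beta_d-|\sigma^{-1}(d)|\ge0$. For a vector $x$ indexed by $D$, write $x_{[1]}\ge\dots\ge x_{[L]}$ for its sorted components, and let
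\[
F_k(x):=x_{[1]}+\dots+x_{[k]}=\max_{B\subseteq D,\ |B|=k}\ \sum_{d\in B}x_d .
\]

\begin{defn}
A transfer $\sigma$ is {\bf egalitarian} if $(\beta^\sigma_{[1]},\dots,\beta^\sigma_{[L]})$ is lexicographically smallest over all transfers. It is {\bf Lorenz dominant} if $F_k(\beta^\sigma)\le F_k(\beta^\tau)$ for every transfer $\tau$ and every $k\in\{1,\dots,L\}$.
\end{defn}

An egalitarian transfer exists, because the lexicographic order is total and there are finitely many transfers. The second sentence below is Theorem 1 of \citet{MSSSY25}.

\begin{theorem}
\label{theo:main}
Every egalitarian transfer is Lorenz dominant. In particular, there is a Lorenz dominant transfer.
\end{theorem}

\section{A proof by a single swap}
\label{sec:proof}

\subsection{The argument}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\sigma$ be egalitarian and fix $k$. Suppose some transfer $\tau$ has $F_k(\beta^\tau)<F_k(\beta^\sigma)$. Choose such a $\tau$ that agrees with $\sigma$ on as many teachers as possible, and put $x=\beta^\sigma$ and $y=\beta^\tau$.

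\medskip
\noindent{\sc Step 1:} {\sl Some school $d$ has $y_d>x_d$ and $y_d>y_{[k]}$.}
Let $r$ be the first position with $x_{[r]}\ne y_{[r]}$. Since $\sigma$ is egalitarian, $y_{[r]}>x_{[r]}$. Since $F_k(y)<F_k(x)$, some $j$ with $r<j\le k$ has $x_{[j]}>y_{[j]}$. Hence
\[
y_{[r]}>x_{[r]}\ge x_{[j]}>y_{[j]}\ge y_{[k]}.
\]
At least $r$ schools have $y_d\ge y_{[r]}$, and fewer than $r$ have $x_d>x_{[r]}$. Any school in the first group but not the second will do.

\medskip
\noindent{\sc Step 2:} {\sl The swap.}
As $y_d>x_d$, some teacher $t$ has $\sigma(t)=d\ne\tau(t)$. Change $\tau$ by sending $t$ to $d$. If $O(t)$ now exceeds its release limit, then it releases a teacher whom $\sigma$ keeps at home; send that teacher home. The resulting map $\tau'$ is a transfer: each teacher is placed as in $\tau$ or as in $\sigma$, the release limits hold, and the only deficit school to receive a new teacher is $d$, where $y_d\ge1$. Moreover, $\tau'$ agrees with $\sigma$ on more teachers than $\tau$ does.

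A teacher is sent home only if $t$ was at home under $\tau$, so at most one teacher has been taken out of a deficit school. Thus $\beta^{\tau'}$ arises from $y$ by lowering $y_d$ by one and then raising at most one component by one.

\medskip
\noindent{\sc Step 3:} {\sl The swap does not increase $F_k$.}
Deficits are integers, so $y_d-1\ge y_{[k]}$. The $k$ largest components of $y$, which include $y_d$, therefore remain the $k$ largest when $y_d$ is lowered, and $F_k$ falls by one. Raising a component by one adds at most one to $F_k$. Hence $F_k(\beta^{\tau'})\le F_k(y)<F_k(x)$, contradicting the choice of $\tau$.
\end{proof}

\subsection{An example and a remark on computation}

The swap can be seen in Example 1 of \citet{MSSSY25}. Teacher $t_1$ works at $s_1$, teachers $t_2$ and $t_3$ work at $s_2$, and both surpluses equal one. The deficits of $d_1,d_2,d_3$ are $(1,3,2)$. Everyone accepts $d_1$ and $d_2$, and $t_3$ also accepts $d_3$. The transfer $\sigma$ that sends $t_1$ and $t_3$ to $d_2$ is egalitarian, with $x=(1,1,2)$.

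Let $\tau$ move only $t_2$, to $d_1$, so that $y=(0,3,2)$. For $k=3$, school $d_2$ has the two properties in Step 1. Sending $t_3$ there forces the recall of $t_2$ and gives the deficits $(1,2,2)$. The sum $F_3$ stays at $5$, but two more teachers are placed as in $\sigma$. This is why the proof measures progress by agreement with $\sigma$.

\begin{remark}\rm
\citet{MSSSY25} also find a Lorenz dominant transfer in polynomial time. Given Theorem \ref{theo:main}, one standard computation does this. Let $x$ be the deficit vector of a Lorenz dominant transfer and $y$ that of any transfer. With $x_{[L+1]}:=0$, summation by parts gives
\[
\sum_{d} y_d^2-\sum_{d} x_d^2=\sum_{i=1}^L\big(y_{[i]}-x_{[i]}\big)^2+2\sum_{k=1}^L\big(x_{[k]}-x_{[k+1]}\big)\big(F_k(y)-F_k(x)\big).
\]
Every term on the right is non-negative. So a transfer that minimizes the sum of squared deficits has the same sorted deficits as $x$, and is Lorenz dominant.

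To find one, take a root node and costless edges from the root to each $s\in S$ (capacity $\alpha_s$), from $O(t)$ to $t$ (capacity $1$), and from $t$ to each $d\in A(t)$ (capacity $1$). Join each $d$ to the root by $\min\{\beta_d,|T|\}$ edges of capacity $1$, the $j$-th costing $(\beta_d-j)^2-(\beta_d-j+1)^2$. These costs increase with $j$, so a cheapest integer circulation uses them in order and describes the required transfer. Such a circulation can be found in polynomial time \citep{EK72}.
\end{remark}

\section{Extensions}
\label{sec:ext}

Steps 1 and 3 concern only integer vectors. When the feasible set changes, it is enough to redo Step 2.

\subsection{Moves between surplus schools}

In the first extension of \citet{MSSSY25}, $A(t)$ may contain surplus schools. The release limit then says that the {\sl net} loss of each $s\in S$ is at most $\alpha_s$. Their network also makes this net loss non-negative. The following argument works with or without that requirement.

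In Step 2, send $t$ to $d$ as before. As long as the school just vacated is a surplus school that now has fewer teachers than under $\sigma$, bring to it a teacher whom $\sigma$ places there and who is currently elsewhere. Each move increases the agreement with $\sigma$, so the process stops. Its net effect on staff numbers is that $d$ gains one teacher and the last school vacated loses one. If the latter is a surplus school, its final staff number lies between its numbers under $\sigma$ and under $\tau$, and so is permitted. We obtain a transfer with the properties used in Step 3, and Theorem \ref{theo:main} follows.

\subsection{Teachers of several subjects}

In their second extension, surpluses and deficits are specified by subject, and a teacher may be qualified in several subjects. Regard each (school, subject) pair as a school. Each transferable teacher starts at one surplus pair, and may go to those deficit pairs whose school she accepts and whose subject she can teach. This is an instance of the model in Section \ref{sec:model}, so Theorem \ref{theo:main} applies as it stands.

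\subsection{Integer cores of convex games}

\citet{MSSSY25} place their theorem within a broader question: does every integer-valued convex game have an integer core allocation that Lorenz dominates all the others? The answer is known to be yes \citep{T95,FM18b}, and the same three steps prove it.

Let $w:2^D\to\mathbb Z$ satisfy $w(\emptyset)=0$ and $w(B)+w(C)\le w(B\cup C)+w(B\cap C)$ for all $B,C\subseteq D$. Write $y(B)=\sum_{d\in B}y_d$. The integer core consists of the $y\in\mathbb Z^D$ with $y(B)\ge w(B)$ for all $B$ and $y(D)=w(D)$. It is finite, and it is non-empty because the vectors of marginal contributions of a convex game lie in its core \citep{S71}. Let $x$ be a member whose sorted vector is lexicographically smallest. If some member $y$ has $F_k(y)<F_k(x)$, choose one that minimizes $\sum_d|y_d-x_d|$, and take $d$ from Step 1.

For Step 2 we use the standard exchange argument. Call $B$ {\sl tight} if $y(B)=w(B)$. If $B$ and $C$ are tight, then so is $B\cap C$, because
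\[
y(B\cap C)=w(B)+w(C)-y(B\cup C)\le w(B)+w(C)-w(B\cup C)\le w(B\cap C).
\]
As $D$ is tight, there is a smallest tight set $B$ containing $d$. Since $x(B)\ge y(B)$ and $x_d<y_d$, some $e\in B$ has $x_e>y_e$. Lower $y_d$ by one and raise $y_e$ by one. The new vector is in the core, since every tight set containing $d$ contains $e$ and every set that is not tight has slack at least one. It is also closer to $x$, so Step 3 gives a contradiction.

\section{Other related literature}
\label{sec:lit}

For divisible resources, lexicographic optima were studied by \citet{M74} for flows and by \citet{F80} for polymatroids. \citet{DR89} established Lorenz dominance in the core of a convex game, and \citet{O20} examines their egalitarian solution when payoffs must be integers. \citet{A96} treats weak majorization on jump systems.

Related results appear in load balancing and fair division. \citet{HLLT06} show that a single assignment of unit jobs to eligible machines minimizes every $L_p$ norm of the loads. For matroid rank valuations, \citet{BEF21} prove that Lorenz dominant allocations exist. \citet{BCIZ21} show that the leximin allocations in that setting are the minimizers of any symmetric strictly convex function among welfare-maximizing allocations. Their Lemma 3.12 compares an allocation with a leximin one, as our proof does, and exchanges items along a path to obtain a strictly more equal allocation. Step 2 above needs no path because it does not seek a strict improvement.

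\end{document}
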